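\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[cmtip,all]{xy}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\XXX}{\mathscr{X}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Win}{Win}

\begin{document}

\title[Breuil windows and truncated envelopes]
{Breuil windows and truncated divided power envelopes}
\author{Claude}
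\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that, for odd $p$, Breuil
windows classify the $p$-divisible groups, and Breuil modules the
finite flat $p$-group schemes, over a complete regular local ring with
perfect residue field $k$ of characteristic $p$. The proof uses neither
displays nor prisms. Groups and windows are treated by the same
induction, which runs over truncated divided power envelopes that are
finite and free over $W(k)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a perfect field $k$ of characteristic $p$, and
put $W=W(k)$. We consider
$$
\FS=W[[x_1,\ldots,x_r]],\qquad R=\FS/E\FS,
$$
where $E$ is any element of $\FS$ with $E(0)=p$. The rings $R$ of this
form are precisely the complete regular local rings with residue field
$k$, those of characteristic $p$ included. We equip $\FS$ with the
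Frobenius lift $\sigma$ that sends $x_i$ to $x_i^p$. A \emph{Breuil
window} consists of a finite free $\FS$-module $Q$ and a linear map
$\phi:Q\to Q^{(\sigma)}$ such that $E$ kills $\Coker\phi$.

\begin{Thm}[Lau]
\label{Th-div}
There is an equivalence of categories between $p$-divisible groups over
$R$ and Breuil windows.
\end{Thm}

This is \cite[Theorem 1.1]{Lau-Frames}. Earlier cases are due to de Jong
\cite{deJong} for $pR=0$, to Kisin \cite{Kisin} for Eisenstein
polynomials in one variable, where the statement was a conjecture of
Breuil, and to Vasiu and Zink \cite{VZ} for families of Eisenstein
polynomials.

The theorem has a finite counterpart, \cite[Theorem 1.2]{Lau-Frames}.
A \emph{Breuil module} is a finite $\FS$-module $N$ of projective
dimension $\leq 1$ with $N[1/p]=0$, equipped with linear maps
$\varphi:N\to N^{(\sigma)}$ and $\psi:N^{(\sigma)}\to N$ whose composite
in either order is $E$.

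\begin{Thm}[Lau]
\label{Th-fin}
There is an equivalence of categories between finite flat group schemes
of $p$-power order over $R$ and Breuil modules.
\end{Thm}

Lau deduces Theorem \ref{Th-div} from Zink's classification of
$p$-divisible groups by Dieudonn\'e displays \cite{Zink-DDisp}, which in
turn rests on the theory of nilpotent displays. To compare windows with
displays he maps $\FS$ to a subring of $W(R)$ and proves a lifting
theorem for windows over general frames. The display classification has
since been reproved and extended \cite{Lau-Rel,Hoff-Lau}, and there is a
second route through the prismatic Dieudonn\'e functor \cite{ALB,Ito}.
These later works allow $p=2$.

The proof of Theorem \ref{Th-div} given here needs no intermediate
classification over $R$. It uses the Dieudonn\'e crystal, Dieudonn\'e
theory over the field $k$, and the Grothendieck--Messing theorem for
ideals of square zero. These facts are stated in section
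\ref{Se-crystal}.

\subsection*{Truncated envelopes}

Let $J=(x_1,\ldots,x_r)$, so that $\Fm=JR$ is the maximal ideal of $R$.
For $a\geq 1$ put $\FS_a=\FS/J^a$ and $R_a=R/\Fm^a$, and define
$$
S_a=\FS_{2a-1}\bigl[\,E^n/n!\ :\ n\geq 1\,\bigr]
\ \subset\ \FS_{2a-1}[1/p].
$$
A valuation estimate shows that $S_a$ maps onto $R_a$ (Lemma
\ref{Le-estimate}). On the other hand, $\sigma$ kills $J^aS_{a+1}$. The
exponent $2a-1$ is chosen to be large enough for the first property and
small enough for the second.

A $p$-divisible group over $R_a$ gives a strongly divisible module for
the pair $(S_a,R_a)$, and so does a Breuil window over $\FS_a$. We show
that both functors are equivalences by moving along the sequence
$$
(W,k)=(S_1,R_1),\quad (S_2,R_1),\quad (S_2,R_2),\quad (S_3,R_2),
\quad\ldots
$$
When the second entry grows, groups, windows and modules all acquire the
same extra datum, a lift of the Hodge filtration. When the first entry
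grows, it suffices to lift homomorphisms of modules. Since the rings
$S_a$ have no $p$-torsion, this is done by a closed formula (Lemma
\ref{Le-rigid}), and no divided Frobenius has to be carried along as
additional structure.

\subsection*{Relation to earlier work}

Strongly divisible modules go back to Breuil \cite{Breuil}; see also
Zink \cite{Zink-Windows}. The alternation of the two kinds of steps is
taken from Kisin \cite[Appendix A]{Kisin}, who applies it to
$p$-divisible groups over a discrete valuation ring; Kim \cite{Kim} has
a relative version. Filtering by the powers of $J$ and matching lifts of
the Hodge filtration is Lau's strategy in \cite{Lau-Frames}.
Torsion-free truncated envelopes, with an estimate like Lemma
\ref{Le-estimate}, occur for Eisenstein polynomials in
\cite[section 5]{VZ}, within a proof that relies on Dieudonn\'e
displays. For $R$ of characteristic zero, Cais and Lau \cite{Cais-Lau}
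identify both sides of Theorem \ref{Th-div} with strongly divisible
modules over the full completed envelope. There the passage from $\FS$
to the envelope is a separate descent theorem, derived from the lifting
theorem of \cite{Lau-Frames}.

What is added here is the estimate for arbitrary $E$, and the
observation that with these truncations one induction handles groups and
windows alike, so that both displays and descent can be dispensed with.
Theorem \ref{Th-fin} follows from Theorem \ref{Th-div} by the method of
\cite{Kisin,VZ,Lau-Frames}; we give the details in section \ref{Se-fin}.
The complements in \cite{Lau-Frames} on duality, other Frobenius lifts,
and imperfect residue fields are not discussed.

\medskip

Rings and group schemes are commutative. We write $\BT(A)$ for the
category of $p$-divisible groups over $A$, $M^{(\sigma)}$ for the scalar
extension of a module $M$ along $\sigma$, $F^\sharp$ for the
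linearisation of a $\sigma$-linear map $F$, and $\gamma_n(y)=y^n/n!$.

%------------------------------------------------------------
\section{Strongly divisible modules}
\label{Se-SD}

\begin{Defn}
\label{Def-thick}
A \emph{thickening} $(B,A)$ consists of a $W$-algebra $B$, a quotient
$A=B/\Fa$, and a ring endomorphism $\sigma$ of $B$, such that
\begin{enumerate}
\item[(i)] $B$ is finite free over $W$, and $B_{\mathrm{red}}=W$;
\item[(ii)] $\sigma$ lifts the Frobenius of $B/pB$;
\item[(iii)] $\Fa$ is stable under $\gamma_n$ for $n\geq 1$, and its
image in $W$ is $pW$.
\end{enumerate}
A morphism $(B',A')\to(B,A)$ is a $W$-algebra homomorphism $B'\to B$
that commutes with $\sigma$ and maps $\Fa'$ into $\Fa$.
\end{Defn}

The ring $A$ is then local Artinian with residue field $k$. We have
$\sigma(\Fa)\subseteq pB$, because $y^p=p!\,\gamma_p(y)$.

\begin{Defn}
A \emph{strongly divisible module} over $(B,A)$ is a finite free
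$B$-module $M$ with a $\sigma$-linear endomorphism $F$ and a direct
summand $H\subseteq M/\Fa M$, called the Hodge filtration, such that
$$
F(\Fil M)\ \text{ generates the $B$-module }\ pM,
$$
where $\Fil M\subseteq M$ is the preimage of $H$. Homomorphisms are
linear maps that commute with $F$ and preserve $H$. The resulting
category is denoted by $\SD(B,A)$.
\end{Defn}

The map $F^\sharp[1/p]$ is a surjection of free modules of the same
rank, hence bijective. Extension of scalars along a morphism of
thickenings gives a functor $\SD(B',A')\to\SD(B,A)$. Indeed, for
$M=B\otimes_{B'}M'$ the module $\Fil M$ is generated by $\Fil M'$ and
$\Fa M$, and $F(\Fa M)\subseteq pM$.

The next lemma is a form of Dwork's trick; compare
\cite[Appendix A]{Kisin}.

\begin{Lemma}
\label{Le-rigid}
Let $(B',A)\to(B,A)$ be a morphism over the identity of $A$ such that
$B'\to B$ is surjective and $\sigma$ kills its kernel. Then
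$\SD(B',A)\to\SD(B,A)$ is fully faithful.
\end{Lemma}

\begin{proof}
Let $M,N\in\SD(B',A)$, and let $\bar g$ be a homomorphism between their
reductions. Choose a linear map $h:M\to N$ lifting $\bar g$. It preserves
$\Fil$, and by the assumption on the kernel, $h^{(\sigma)}$ is
independent of the choice. Hence so is
$$
g=F_N^\sharp\circ h^{(\sigma)}\circ(F_M^\sharp)^{-1}:
\ M[1/p]\to N[1/p].
$$
This is the unique linear map with $gF_M=F_Nh$. It sends $F_M(\Fil M)$
into $F_N(\Fil N)$, thus $pM$ into $pN$, thus $M$ into $N$. It lifts
$\bar g$ because $\bar g$ commutes with $F$. We may therefore take $h=g$,
which gives $gF_M=F_Ng$. Conversely, a lift $h$ that commutes with $F$
satisfies the equation defining $g$, so it equals $g$.
\end{proof}

\begin{Lemma}
\label{Le-Hodge}
Let $(B,A')$ and $(B,A)$ be thickenings with the same $B$ and $\sigma$,
such that $\Fa=\Fa'+\Fb$ for an ideal $\Fb$ with $\sigma(\Fb)=0$. Then
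$\SD(B,A')$ is the category of objects $(M,F,H)$ of $\SD(B,A)$ equipped
with a direct summand $H'\subseteq M/\Fa'M$ that lifts $H$.
\end{Lemma}

\begin{proof}
If $H'$ lifts $H$, the preimage of $H$ in $M$ is the sum of the preimage
of $H'$ and $\Fb M$. As $F(\Fb M)=0$, the two preimages have the same
image under $F$.
\end{proof}

%------------------------------------------------------------
\section{Dieudonn\'e crystals}
\label{Se-crystal}

Let $A$ be a local Artinian $W$-algebra with residue field $k$. By a
\emph{PD extension} $(B,A)$ we mean a surjection $B\to A$ from a finite
local $W$-algebra, with divided powers on its kernel $\Fa$ that are
compatible with those of $p$. Morphisms of PD extensions respect the
divided powers. Every thickening is a PD extension. Since $p$ is odd, so
is every such surjection with $\Fa^2=0$, if we use the \emph{trivial}
divided powers, which vanish in degrees $\geq 2$.

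For $G\in\BT(A)$ let $\DD(G)$ be the contravariant Dieudonn\'e crystal of
the dual group $G^\vee$, and let $\DD(G)_B$ be the limit of its values on
the rings $B/p^nB$. We use the following classical results.

\medskip\noindent
\textbf{(D1) The crystal} (\cite[Chapter II]{MM},
\cite[section 3.3]{BBM}). The $B$-module $\DD(G)_B$ is finite free, and
is an additive covariant functor of $G$. For morphisms $(B',A')\to(B,A)$
and $G'\in\BT(A')$ there are natural transitive isomorphisms
$B\otimes_{B'}\DD(G')_{B'}\cong\DD(G'_A)_B$. The module $\DD(G)_A$ has a
natural direct summand $H(G)=\omega_{G^\vee}$. If $\sigma$ is a Frobenius
lift on $B$ respecting the divided powers of $\Fa+pB$, the Frobenius of
$G^\vee_{A/pA}$ induces a natural $\sigma$-linear endomorphism $F$ of
$\DD(G)_B$. Both $H(G)$ and $F$ are compatible with base change. If $B=A$
has characteristic $p$, then $F$ kills $H(G)$, since Frobenius is zero on
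differentials.

\medskip\noindent
\textbf{(D2) Dieudonn\'e theory over $k$} (\cite[Chapter III]{Dem},
\cite[sections 4.2, 4.3]{BBM}). The functor $G\mapsto(\DD(G)_W,F)$ is an
equivalence from $\BT(k)$ to the category of Dieudonn\'e modules, that
is, of finite free $W$-modules $M$ with a $\sigma$-linear $F$ such that
$pM\subseteq FM$. The preimage of $H(G)$ in $M$ is $F^{-1}(pM)$. There is
also an equivalence from finite $p$-group schemes over $k$ to $W$-modules
of finite length with the usual operators $F$ and $V$. It takes the
kernel of an isogeny $f$ to $\Coker\DD(f)_W$, naturally in $f$.

\medskip\noindent
\textbf{(D3) Grothendieck--Messing} (\cite[V, Theorem 1.6]{Messing},
with \cite[Th\'eor\`eme 4.4]{Illusie}). Let $A'\to A$ be a surjection of
local Artinian $W$-algebras whose kernel has square zero and carries the
trivial divided powers. Then $G'\mapsto(G'_A,H(G'))$ is an equivalence
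from $\BT(A')$ to the category of groups $G\in\BT(A)$ equipped with a
direct summand of $\DD(G)_{A'}$ that lifts $H(G)$.

\medskip

The following consequence is well known; cf.\ \cite[Lemma A.2]{Kisin}.

\begin{Lemma}
\label{Le-BT-SD}
For a thickening $(B,A)$ and $G\in\BT(A)$, the triple
$(\DD(G)_B,F,H(G))$ is a strongly divisible module over $(B,A)$.
\end{Lemma}

\begin{proof}
Put $M=\DD(G)_B$. By repeated use of (D3), the group $G_{A/pA}$ lifts to
a group $\tilde G$ over the Artinian ring $B/pB$. By (D1) we have
$M/pM=\DD(\tilde G)_{B/pB}$, compatibly with $F$, and the image of
$\Fil M$ in this module is $H(\tilde G)+\Fa(M/pM)$. Both summands are
killed by $F$. Hence $F(\Fil M)\subseteq pM$.

By Nakayama's lemma it remains to show that $p^{-1}F(\Fil M)$ generates
the quotient $M_0=W\otimes_BM=\DD(G_k)_W$. Since $\Fa$ maps onto $pW$,
the module $\Fil M$ maps onto the preimage of $H(G_k)$ in $M_0$. By (D2),
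$F$ maps this preimage onto $pM_0$.
\end{proof}

%------------------------------------------------------------
\section{The truncated envelopes}
\label{Se-env}

Inside $\FS[1/p]$ we form
$$
I=\sum_{n\geq 1}\FS\,\gamma_n(E),\qquad S=\FS+I.
$$
Then $S$ is a ring, and $I$ is an ideal stable under the $\gamma_n$. The
projection $\FS\to R$ extends to a homomorphism $\pi:S\to R$ with kernel
$I$. If $R$ has characteristic zero, $\pi$ is the restriction of
$\FS[1/p]\to R[1/p]$. Otherwise $p=Ez$ with $z(0)=1$, so $z$ is a unit,
$I=E\FS$, and $S=\FS$.

The ring $S_a$ of the introduction is the image of $S$ in
$\FS_{2a-1}[1/p]$. In particular $S_1=W$.

\begin{Lemma}
\label{Le-estimate}
The homomorphism $\pi$ induces a surjection $S_a\to R_a$.
\end{Lemma}

\begin{proof}
Let $s=\sum c_mx^m$ be an element of $S$ with no terms of degree
$|m|<2a-1$. We have to show that $\pi(s)\in\Fm^a$. This is clear if
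$S=\FS$, so let $R$ have characteristic zero, and define $e\geq 1$ by
$p\in\Fm^e\setminus\Fm^{e+1}$. Then $p-y=Ez$ for some $y\in J^e$ and
$z\in\FS$. Again $z(0)=1$, so $E\in p\FS+J^e$.

Give a term $cx^m$ the weight $2e\,v_p(c)+|m|$. All terms of $E^n$ have
weight at least $ne$, and $v_p(n!)\leq n/2$ because $p$ is odd. Hence all
terms of all elements of $S$ have weight $\geq 0$. For the terms of $s$
this gives
$$
e\,v_p(c_m)+|m|\ \geq\ |m|/2\ >\ a-1.
$$
Choose $l$ with $p^ls\in\FS$. By the inequality, each term of $p^ls$ maps
into $\Fm^{el+a}$, and so $p^l\pi(s)\in\Fm^{el+a}$. As $R$ is regular,
the $\Fm$-adic order is additive on products. Thus $\pi(s)\in\Fm^a$.
\end{proof}

For the rest of this section let $B$ be $S_a$ or $S_{a+1}$. Since
$p\geq 3$ and $3a\geq 2a+1$ we have
\begin{equation}
\label{Eq-kill}
\sigma(J^a)\subseteq J^{3a},\qquad J^{3a}B=0.
\end{equation}

\begin{Lemma}
\label{Le-thick}
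The pair $(B,R_a)$ is a thickening, and $\sigma(E)=pu$ for a unit $u$ of
$B$. The map $(S_{a+1},R_a)\to(R_{a+1},R_a)$ is a morphism of PD
extensions, where the target has the trivial divided powers.
\end{Lemma}

\begin{proof}
In $\gamma_n(E)=\sum_j\gamma_{n-j}(p)\gamma_j(E-p)$ the first factors lie
in $W$, and $E-p$ is nilpotent in $B$. So the elements of $B$ have
bounded denominators, and $B$ is finite free over $W$. The kernel of
$B\to S_1=W$ is nilpotent. This proves (i) of Definition \ref{Def-thick}.

We have $\sigma(E)\in E^p+p\FS\subseteq pS$, say $\sigma(E)=pu$. The
constant term of $u$ is $1$, so $u$ is a unit in $B$. For $n\geq 1$ both
$\sigma(\gamma_n(E))=\gamma_n(p)u^n$ and
$\gamma_n(E)^p=p!\,\gamma_p(\gamma_n(E))$ lie in $pS$. Hence $\sigma$
induces a Frobenius lift on $S$ and on $B$, which is (ii).

The kernel of $B\to R_a$ is $\Fa=IB+J^aB$. Its image in $W$ is $pW$
because $E(0)=p$. The ideal $IB$ is stable under the $\gamma_n$. For
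$y\in J^aB$ we have $y^3=0$ by \eqref{Eq-kill}, so
$\gamma_n(y)\in J^{2a}B$ for $n\geq 2$. By the addition formula,
$$
\gamma_n(\Fa)\subseteq IB+J^{2a}B\qquad\text{for }n\geq 2.
$$
This gives (iii), and the last assertion as well since $2a\geq a+1$.
\end{proof}

We thus have morphisms of thickenings
\begin{equation}
\label{Eq-factor}
(S_{a+1},R_{a+1})\xrightarrow{\ \alpha\ }(S_{a+1},R_a)
\xrightarrow{\ \beta\ }(S_a,R_a).
\end{equation}
By \eqref{Eq-kill}, $\sigma$ kills the ideal $J^aS_{a+1}[1/p]$, which
contains the kernel of $S_{a+1}\to S_a$. Therefore Lemma \ref{Le-Hodge}
applies to $\alpha$, with $\Fb=J^aS_{a+1}$, and Lemma \ref{Le-rigid}
applies to $\beta$.

%------------------------------------------------------------
\section{Breuil windows}
\label{Se-win}

\begin{Defn}
Let $\Win_a$ be the category of pairs $(Q,\phi)$, where $Q$ is a finite
free $\FS_a$-module and $\phi:Q\to Q^{(\sigma)}$ is a linear map whose
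cokernel is a free module over $R_a=\FS_a/E\FS_a$.
\end{Defn}

Since $E$ is a unit in $\FS_a[1/p]$, it is not a zero divisor in $\FS_a$,
and $\phi$ is injective. Let $\psi=E\phi^{-1}:Q^{(\sigma)}\to Q$.

We attach to $Q$ the same kind of data as to a $p$-divisible group. If
$C$ is an $\FS$-algebra killed by $J^{3a}$, then $\sigma$ induces a
homomorphism $\FS_a\to C$, and we put
$$
\DD(Q)_C=C\otimes_{\sigma,\FS_a}Q.
$$
Thus $\DD(Q)_{\FS_a}=Q^{(\sigma)}$, and $\DD(Q')_C=\DD(Q)_C$ whenever
$Q'\in\Win_{a+1}$ has reduction $Q$. The module $\DD(Q)_{R_a}$ has the
direct summand $H(Q)=\phi(Q)/EQ^{(\sigma)}$. For $B=S_a$ or $B=S_{a+1}$
we define a $\sigma$-linear endomorphism of $\DD(Q)_B$ by
$$
F(b\otimes q)=\sigma(b)\otimes\psi(1\otimes q).
$$
These data are functorial in $Q$, and they are compatible with base
change along \eqref{Eq-factor}.

\begin{Lemma}
\label{Le-Win-SD}
The triple $(\DD(Q)_B,F,H(Q))$ is a strongly divisible module over
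$(B,R_a)$.
\end{Lemma}

\begin{proof}
Put $M=\DD(Q)_B$, and consider the natural maps
$$
Q^{(\sigma)}\xleftarrow{\ \rho\ }\DD(Q)_{\FS_{3a}}
\xrightarrow{\ i\ }M.
$$
We have $F(i(y))=1\otimes\psi(\rho(y))$, as one sees on elementary
tensors. Since $\rho$ is surjective, $\Fil M$ is the sum of
$i(\rho^{-1}(\phi Q))$ and $\Fa M$. The image of the first summand under
$F$ consists of the elements $1\otimes Eq=pu\otimes q$ with $q\in Q$,
which generate $pM$. The image of the second lies in $pM$.
\end{proof}

Next comes the analogue of (D3). It is a case of the deformation theory
of \cite{Lau-Frames}, see also \cite{Ito}, but it has a direct proof of
the kind familiar from local shtukas \cite{GL}.

\begin{Lemma}
\label{Le-Win-GM}
The functor $Q'\mapsto(Q'/J^aQ',H(Q'))$ is an equivalence from
$\Win_{a+1}$ to the category of objects $Q\in\Win_a$ equipped with a
direct summand $H'$ of $\DD(Q)_{R_{a+1}}$ that lifts $H(Q)$.
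\end{Lemma}

\begin{proof}
We construct a quasi-inverse. Given $(Q,H')$, put
$P=\DD(Q)_{\FS_{a+1}}$ and let $Q'\subseteq P$ be the preimage of
$H'\subseteq P/EP$. There is a decomposition $P=L\oplus T$ with
$L/EL=H'$. Then $Q'=L\oplus ET$, so $Q'$ is free of the same rank as $Q$,
and $P/Q'$ is free over $R_{a+1}$.

The image of $Q'$ in $P/J^aP=Q^{(\sigma)}$ is $\phi(Q)$, because $H'$
lifts $H(Q)$. Composing with $\phi^{-1}$ we get a surjection
$Q'/J^aQ'\to Q$, which is bijective as the ranks agree. It identifies
$Q'^{(\sigma)}$ with $P$, and so turns the inclusion $Q'\subseteq P$ into
a map $\phi':Q'\to Q'^{(\sigma)}$. The pair $(Q',\phi')$ depends
functorially on $(Q,H')$, it reduces to $(Q,\phi)$, and $H(Q')=H'$.

If $(Q,H')$ comes from $(Q'',\phi'')\in\Win_{a+1}$, then $\phi''$ maps
$Q''$ isomorphically onto $Q'\subseteq P=Q''^{(\sigma)}$. This
isomorphism respects the projections to $Q$, so its twist by $\sigma$ is
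the identity of $P$. It is therefore an isomorphism in $\Win_{a+1}$.
\end{proof}

%------------------------------------------------------------
\section{Classification of $p$-divisible groups}
\label{Se-div}

\begin{Thm}
\label{Th-level}
For every $a\geq 1$ the functors
$$
\BT(R_a)\longrightarrow\SD(S_a,R_a)\longleftarrow\Win_a
$$
given by Lemmas \ref{Le-BT-SD} and \ref{Le-Win-SD} are equivalences.
\end{Thm}

\begin{proof}
Over $(S_1,R_1)=(W,k)$, strong divisibility says that $pM\subseteq FM$
and $\Fil M=F^{-1}(pM)$. So $\SD(W,k)$ is the category of Dieudonn\'e
modules, and for $a=1$ the left functor is an equivalence by (D2). The
passage from $\phi$ to $\psi$ identifies $\Win_1$ with the category of
Dieudonn\'e modules too, and the right functor becomes the twist by the
automorphism $\sigma$ of $W$.

Now let $\XXX_a$ stand either for $\BT(R_a)$ or for $\Win_a$. The
morphisms \eqref{Eq-factor} give a diagram that commutes up to natural
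isomorphism:
\begin{equation}
\label{Eq-diag}
\vcenter{\xymatrix@M+0.2em{
\XXX_{a+1} \ar[r] \ar[d] & \XXX_a \ar@{=}[r] \ar[d] & \XXX_a \ar[d] \\
\SD(S_{a+1},R_{a+1}) \ar[r]^-{\alpha_*} &
\SD(S_{a+1},R_a) \ar[r]^-{\beta_*} & \SD(S_a,R_a).
}}
\end{equation}
Suppose that the right vertical functor is an equivalence. Since
$\beta_*$ is fully faithful by Lemma \ref{Le-rigid}, the middle vertical
functor is an equivalence.

By (D3) or Lemma \ref{Le-Win-GM}, the category $\XXX_{a+1}$ consists of
the objects $X\in\XXX_a$ with a lift of $H(X)$ to $\DD(X)_{R_{a+1}}$. By
Lemma \ref{Le-Hodge}, the category $\SD(S_{a+1},R_{a+1})$ consists of the
objects $M\in\SD(S_{a+1},R_a)$ with a lift of the Hodge filtration to
$R_{a+1}\otimes M$. We have
$$
R_{a+1}\otimes_{S_{a+1}}\DD(X)_{S_{a+1}}=\DD(X)_{R_{a+1}},
$$
for windows by definition, and for groups by (D1) and the last assertion
of Lemma \ref{Le-thick}. By the transitivity of base change, the left
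vertical functor is given in these terms by
$(X,H')\mapsto(\DD(X)_{S_{a+1}},H')$. Hence it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-div}]
By \eqref{Eq-diag}, the equivalences of Theorem \ref{Th-level} are
compatible with reduction. So compatible systems of objects of
$\BT(R_a)$, for $a\geq 1$, are equivalent to compatible systems of
objects of $\Win_a$. The former are the same as $p$-divisible groups over
$R$ by \cite[II, Lemma 4.16]{Messing}.

The latter are the same as Breuil windows. Indeed, the limit of such a
system is a finite free $\FS$-module with maps $\phi$ and $\psi$ such
that $\phi\psi=E$. Conversely, let $(Q,\phi)$ be a Breuil window. Then
$\phi[1/E]$ is surjective, so $\phi$ is injective. If $\Coker\phi\neq 0$,
the Auslander--Buchsbaum formula over $\FS$ shows that this module has
depth $r=\dim R$, and the same formula over $R$ shows that it is free
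over $R$. Thus $Q/J^aQ$ lies in $\Win_a$ for all $a$.
\end{proof}

We denote the Breuil window of $G\in\BT(R)$ by $\MM(G)$. The functor
$\MM$ is additive, and by construction there are natural isomorphisms
\begin{equation}
\label{Eq-compare}
S_a\otimes_{\sigma,\FS}\MM(G)\cong\DD(G_{R_a})_{S_a}.
\end{equation}

%------------------------------------------------------------
\section{Classification of finite group schemes}
\label{Se-fin}

As in \cite[section 2.3]{Kisin}, we present the finite objects by
isogenies. A homomorphism $f$ of $p$-divisible groups or of Breuil
windows is an \emph{isogeny} if $fg=p^n$ and $gf=p^n$ for some $g$ and
$n$. For groups these are the epimorphisms with finite flat kernel. For
windows they are the homomorphisms that are bijective after inverting
$p$.

A Breuil window carries the two maps $\phi$ and $\psi=E\phi^{-1}$. A
homomorphism from a window to a Breuil module is required to respect
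both. The next lemma and its proof follow \cite[Proposition 2]{VZ} and
\cite{Lau-Frames}.

\begin{Lemma}
\label{Le-resolve}
Every Breuil module $N$ is a quotient of a Breuil window $Q$. The kernel
of any such surjection is a Breuil window, and its inclusion into $Q$ is
an isogeny.
\end{Lemma}

\begin{proof}
Choose surjections $\lambda:L\to N$ and $\mu:T\to N^{(\sigma)}$ from
finite free modules, and put $Q=L\oplus T$. The surjections
$$
\xi=(\lambda,\psi\mu):Q\to N,\qquad
\eta=(\varphi\lambda,\mu):Q\to N^{(\sigma)}
$$
satisfy $\varphi\xi=\eta\circ(1\oplus E)$ and
$\psi\eta=\xi\circ(E\oplus 1)$. Over a local ring, two surjections from
free modules of equal finite rank onto the same module differ by an
isomorphism. So there is an isomorphism $\iota:Q\to Q^{(\sigma)}$ with
$\xi^{(\sigma)}\iota=\eta$. Then $\phi=\iota\circ(1\oplus E)$ makes $Q$ a
Breuil window and $\xi$ a homomorphism.

The kernel $Q_1$ of a surjective homomorphism $Q\to N$ is free, as $N$
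has projective dimension $\leq 1$. Since $\sigma$ is flat,
$Q_1^{(\sigma)}$ is the kernel of $Q^{(\sigma)}\to N^{(\sigma)}$. Hence
$\phi$ and $\psi$ restrict to $Q_1$. Finally $Q_1[1/p]=Q[1/p]$.
\end{proof}

Let $\III$ be the additive category whose objects are the isogenies
$f:G\to G'$ in $\BT(R)$ and whose morphisms are the commutative squares.
The functor $\MM$ identifies it with the corresponding category for
Breuil windows. We have additive functors
$$
K(f)=\Ker f,\qquad C(f)=\Coker\MM(f)
$$
from $\III$ to finite flat $p$-group schemes over $R$ and to Breuil
modules, respectively.

\begin{Lemma}
\label{Le-KC}
Let $\Phi$ be either $K$ or $C$, and let $t$ be a morphism in $\III$.
\begin{enumerate}
\item The functor $\Phi$ is essentially surjective.
\item $K(t)=0$ if and only if $C(t)=0$.
\item $K(t)$ is invertible if and only if $C(t)$ is invertible. In this
case $t$ is called a quasi-isomorphism.
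\item Every homomorphism $\Phi(f_1)\to\Phi(f_2)$ has the form
$\Phi(t)\Phi(s)^{-1}$ for a roof $(s,t)$, that is, a diagram
$f_1\xleftarrow{s}f\xrightarrow{t}f_2$ in which $s$ is a
quasi-isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
We write $f_i:G_i\to G_i'$.

(1) For $C$ this is Lemma \ref{Le-resolve}. For $K$ it follows from
Raynaud's theorem that a finite flat group scheme over a local ring
embeds into an abelian scheme \cite[Th\'eor\`eme 3.1.1]{BBM}.

(2) Let $t:f_1\to f_2$ have components $g:G_1\to G_2$ and
$g':G_1'\to G_2'$. Then $K(t)=0$ means that $g=hf_1$ for some
$h:G_1'\to G_2$. Since $\MM$ is fully faithful, $C(t)=0$ means that
$g'=f_2h$ for some such $h$. These conditions are equivalent, because
$f_2(g-hf_1)=(g'-f_2h)f_1$ and isogenies can be cancelled on either side.

(3) By Nakayama's lemma, $K(t)$ is invertible if and only if its special
fibre is. By (D2) this means that the total complex of the square
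$\DD(t_k)_W$ is acyclic. Likewise, $C(t)$ is invertible if and only if
the total complex of $\MM(t)$ is acyclic. A bounded complex of finite
free $\FS$-modules is acyclic if and only if it is so modulo $J$. Now
apply \eqref{Eq-compare} with $a=1$.

(4) Let $\Gamma\subseteq\Phi(f_1\oplus f_2)$ be the graph of the given
homomorphism. It suffices to find a morphism $f\to f_1\oplus f_2$ that
identifies $\Phi(f)$ with $\Gamma$. For $K$ we take the isogeny
$G_1\oplus G_2\to(G_1\oplus G_2)/\Gamma$. For $C$ we take the inclusion
of $\MM(G_1\oplus G_2)$ into the preimage of $\Gamma$ in
$\MM(G_1'\oplus G_2')$. This preimage is the kernel of a surjection onto
$C(f_2)$, so it is a Breuil window by Lemma \ref{Le-resolve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-fin}]
We refer to the four parts of Lemma \ref{Le-KC}. Let $t$ be a morphism
and $s$ a quasi-isomorphism in $\III$ with the same target. By (4) there
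is a roof $(s',t')$ such that
\begin{equation}
\label{Eq-Ore}
\Phi(s)^{-1}\Phi(t)=\Phi(t')\Phi(s')^{-1}
\end{equation}
holds for $\Phi=K$. The equation says that $\Phi(ts'-st')=0$, so by (2)
it holds for $\Phi=C$ too. Consequently, any composable string $z$ of
morphisms and formal inverses of quasi-isomorphisms can be replaced by a
single roof without changing either $K(z)$ or $C(z)$.

Let $(s_1,t_1)$ and $(s_2,t_2)$ be two roofs from $f_1$ to $f_2$. Choose
$(s',t')$ as in \eqref{Eq-Ore} for $t=s_1$ and $s=s_2$, so that
$\Phi(s_1s')=\Phi(s_2t')$ is invertible. The two roofs have the same
value under $\Phi$ if and only if $\Phi(t_1s'-t_2t')=0$, and by (2) this
condition is the same for $K$ and for $C$. Together with (4) this shows
that $K(z)\mapsto C(z)$ is a well-defined bijection
$$
\Hom(K(f_1),K(f_2))\cong\Hom(C(f_1),C(f_2)).
$$
It respects identities, and it respects composition because strings can
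be concatenated. In view of (1), we obtain the required equivalence.
\end{proof}

%------------------------------------------------------------
\begin{thebibliography}{BBM}

\bibitem[ALB]{ALB}
J.~Ansch\"utz and A.-C.~Le Bras,
Prismatic Dieudonn\'e theory,
Forum Math.\ Pi 11 (2023), e2.

\bibitem[BBM]{BBM}
P.~Berthelot, L.~Breen, and W.~Messing,
\emph{Th\'eorie de Dieudonn\'e cristalline II},
Lecture Notes in Math.\ 930, Springer, 1982.

\bibitem[Br]{Breuil}
C.~Breuil,
Groupes $p$-divisibles, groupes finis et modules filtr\'es,
Ann.\ of Math.\ 152 (2000), 489--549.

\bibitem[CL]{Cais-Lau}
B.~Cais and E.~Lau,
Dieudonn\'e crystals and Wach modules for $p$-divisible groups,
arXiv:1412.3174.

\bibitem[De]{Dem}
M.~Demazure,
\emph{Lectures on $p$-divisible groups},
Lecture Notes in Math.\ 302, Springer, 1972.

\bibitem[GL]{GL}
A.~Genestier and V.~Lafforgue,
Th\'eorie de Fontaine en \'egales caract\'eristiques,
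Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 44 (2011), 263--360.

\bibitem[HL]{Hoff-Lau}
M.~Hoff and E.~Lau,
Sheared displays and $p$-divisible groups,
arXiv:2601.12565.

\bibitem[Il]{Illusie}
L.~Illusie,
D\'eformations de groupes de Barsotti--Tate,
Ast\'erisque 127 (1985), 151--198.

\bibitem[It]{Ito}
K.~Ito,
Deformation theory for prismatic $G$-displays,
arXiv:2306.05361.

\bibitem[dJ]{deJong}
A.~J.~de Jong,
Crystalline Dieudonn\'e module theory via formal and rigid geometry,
Publ.\ Math.\ IH\'ES 82 (1995), 5--96.

\bibitem[Km]{Kim}
W.~Kim,
The relative Breuil--Kisin classification of $p$-divisible groups and
finite flat group schemes, arXiv:1201.0121.

\bibitem[Ki]{Kisin}
M.~Kisin,
Crystalline representations and $F$-crystals,
in: \emph{Algebraic geometry and number theory},
Progr.\ Math.\ 253, Birkh\"auser, 2006, 459--496.

\bibitem[La1]{Lau-Frames}
E.~Lau,
Frames and finite group schemes over complete regular local rings,
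Doc.\ Math.\ 15 (2010), 545--569; arXiv:0908.4588.

\bibitem[La2]{Lau-Rel}
E.~Lau,
Relations between Dieudonn\'e displays and crystalline Dieudonn\'e
theory, Algebra Number Theory 8 (2014), 2201--2262.

\bibitem[MM]{MM}
B.~Mazur and W.~Messing,
\emph{Universal extensions and one dimensional crystalline cohomology},
Lecture Notes in Math.\ 370, Springer, 1974.

\bibitem[Me]{Messing}
W.~Messing,
\emph{The crystals associated to Barsotti--Tate groups: with
applications to abelian schemes},
Lecture Notes in Math.\ 264, Springer, 1972.

\bibitem[VZ]{VZ}
A.~Vasiu and Th.~Zink,
Breuil's classification of $p$-divisible groups over regular local rings
of arbitrary dimension,
Adv.\ Stud.\ Pure Math.\ 58 (2010), 461--479; arXiv:0808.2792.

\bibitem[Zi1]{Zink-DDisp}
Th.~Zink,
A Dieudonn\'e theory for $p$-divisible groups,
Adv.\ Stud.\ Pure Math.\ 30 (2001), 139--160.

\bibitem[Zi2]{Zink-Windows}
Th.~Zink,
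Windows for displays of $p$-divisible groups,
in: \emph{Moduli of abelian varieties},
Progr.\ Math.\ 195, Birkh\"auser, 2001, 491--518.

\end{thebibliography}

\end{document}
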